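# Positive Correlations Suffice for the Macroscopic Diagnosis of Noise Sensitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does a bulk response still decide the noise sensitivity of a terminal outcome when the microscopic disorder is correlated? Li and Wang obtained such a criterion for independent Gaussian disorder and left the correlated case open. We prove it for every Gaussian disorder with nonnegative covariances, with no assumption on range, decay, spectrum, or factorization. A balanced, homogeneous, monotone event is noise sensitive if and only if the slope of its switching probability, multiplied by the standard deviation of the spatially averaged disorder, tends to zero. The main step is a dimension-free Benjamini–Kalai–Schramm theorem for positively correlated Gaussian vectors. Its proof replaces coordinatewise hypercontractivity by rotated couplings and a tensor inequality. The criterion extends to inhomogeneous systems and to monotone stochastic dynamics. It fails if covariances as weak as $-1/N$ are allowed among $N$ variables.

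*Introduction—* When can one bulk measurement reveal whether the fate of a driven system survives a small perturbation of its disorder? For independent bits, the Benjamini–Kalai–Schramm (BKS) theorem gives a microscopic answer: a monotone event is noise sensitive exactly when the sum of its squared influences vanishes [1]. Quantitative, Gaussian, and more general product-space versions are known [2–4]. Li and Wang turned the Gaussian version into a macroscopic test [5]. For a homogeneous monotone event of $L^d$ independent variables, noise sensitivity is equivalent to $s_L=o(L^{d/2})$, where $s_L$ is the slope of the switching probability. They proposed correlated disorder and stochastic dynamics as further problems.

The independent theory still applies if the covariance factors as $K=BB^{\mathsf T}$ with $B$ entrywise nonnegative, because the event is then monotone in an underlying white noise. For five or more variables, however, a covariance matrix with nonnegative entries need not have such a factorization [6]. The natural hypothesis is only $K_{ij}\ge0$, which is Pitt's condition for positive association [7]. The same distinction separates strong from weak positivity in Gaussian percolation [8]. Under weak positivity and a decay condition, planar crossings are known to be noise sensitive through an exploration algorithm [9]. We know of no earlier criterion for general monotone events in this class.

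Here we prove the BKS theorem under Pitt's condition alone and derive the corresponding response criterion. Complete proofs are in the Supplemental Material.

*Outcome information under correlated disorder—* Let $Z$ be a centered Gaussian vector in $\mathbb R^N$ with covariance $K$, possibly singular. Let $F(Z)$ be a bounded outcome with positive variance, and let $p_m$ be the fraction of that variance in the $m$th Wiener chaos. With $\Xi$ an independent copy of $Z$, put
$$Z^{(c)}=cZ+\sqrt{1-c^2}\,\Xi,\qquad 0<c<1 .$$
This perturbation preserves the law of the disorder, and
$$\mathcal S(c)=\frac{\operatorname{Cov}[F(Z),F(Z^{(c)})]}{\operatorname{Var}F}=\sum_{m\ge1}p_mc^m .\tag{1}$$
A sequence of outcomes is noise sensitive if $\mathcal S(c)\to0$ for every fixed $c$.

**Theorem.** *Suppose that $K_{ij}\ge0$ for all $i,j$, and that $F$ is bounded, Borel, and nondecreasing in each coordinate. For every integer $D\ge2$ and every $c\in(0,1)$,*
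$$c\,p_1\le\mathcal S(c)\le\max\left\{D^{CD}c\,p_1,\;2c^{D+1}\right\},\qquad C=324.\tag{2}$$

The bound depends on neither $N$ nor $K$, and we have not optimized $C$. Letting $p_1\to0$ and then $D\to\infty$ shows that noise sensitivity is equivalent to $p_1\to0$.

*Macroscopic criterion—* Let $N=L^d$, and let $F_L(Z;H)\in\{0,1\}$ be nondecreasing in $Z$. As in Ref. [5], assume the shift identity
$$F_L(Z+t\mathbf 1;H)=F_L(Z;H+Rt)$$
with fixed $R>0$. Assume also that a transitive group of permutations preserves both $F_L$ and $K$. Work at the field $H_L^\star$ where the event has probability $1/2$, and define
$$s_L=\partial_H\mathbb E F_L\big|_{H_L^\star},\qquad \delta_L^2=\operatorname{Var}\Big(\frac1N\sum_iZ_i\Big)=\frac1{N^2}\sum_{i,j}K_{ij}.$$
Gaussian integration by parts gives
$$p_1=4R^2s_L^2\delta_L^2 .\tag{3}$$
Hence, for every covariance with nonnegative entries,
$$\boxed{\;\mathcal S_L(c)\to0\ \text{ for every fixed }c\in(0,1)\iff s_L\,\delta_L\to0 .\;}\tag{4}$$
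For $K=I$ one has $\delta_L=L^{-d/2}$, which recovers the criterion of Ref. [5].

The response also controls each degree separately. Equation (2) implies
$$p_m\le D^{CD}\,p_1^{\,1-(m-1)/D}\qquad(m\ge1,\ D\ge2).\tag{5}$$
Suppose that $s_L\delta_L=L^{-\theta+o(1)}$ with $\theta>0$. Then the total weight up to any fixed degree is exactly $L^{-2\theta+o(1)}$. The degree needed to capture a fixed positive fraction of the variance is $\Omega(\ln L/\ln\ln L)$.

*Driven RFIM with correlated fields—* Consider the zero-temperature random-field Ising model (RFIM) on a torus, driven upward from negative saturation, with local fields $H+RZ_i$ [10]. Let $F_L$ indicate that the relaxed magnetization has passed a prescribed level. Monotonicity and the shift identity hold realization by realization [5]. Equation (4) therefore applies to every stationary Gaussian field with nonnegative covariance.

For example, if $K_{ij}\asymp(1+|i-j|)^{-a}$ uniformly in $L$, summing the covariance gives:

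| Decay | $\delta_L^2$, up to constants | Noise sensitive if and only if |
|---|---|---|
| $a>d$ | $L^{-d}$ | $s_L=o(L^{d/2})$ |
| $a=d$ | $L^{-d}\ln L$ | $s_L=o(L^{d/2}/\sqrt{\ln L})$ |
| $0<a<d$ | $L^{-a}$ | $s_L=o(L^{a/2})$ |

Since $p_1\le1$, Eq. (3) always gives $s_L\le(2R\delta_L)^{-1}$. This is a finite-size bound of the Harris and Weinrib–Halperin type [11,12]. Noise sensitivity occurs exactly when the response is negligible relative to that bound.

*Scope beyond homogeneous deterministic dynamics—* The theorem requires neither symmetry nor balance. For invertible $K$, let $\chi_i=\partial_{h_i}\mathbb EF(Z+h)|_{h=0}$ be the local responses. Then
$$p_1\operatorname{Var}F=\sum_{i,j}K_{ij}\chi_i\chi_j .\tag{6}$$
The seeded criterion of Ref. [5] thus holds for correlated disorder, with $N_{\rm eff}=(\sum_i\chi_i)^2/\sum_{ij}K_{ij}\chi_i\chi_j$.

Next, let a binary outcome $Y(Z,\Omega)$ depend on independent dynamical randomness $\Omega$. Suppose that its average $F=\mathbb E_\Omega Y$ is monotone and satisfies the shift and symmetry assumptions. Heat-bath dynamics of a homogeneous ferromagnet, run for a prescribed time from saturation, is an example. If $\Omega$ is redrawn in the perturbed world, the covariance of the two outcomes is $\operatorname{Cov}[F(Z),F(Z^{(c)})]$. Equations (2) and (S3) show that it vanishes for every $c$ if and only if $s_L\delta_L\to0$.

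*Discussion—* Nonnegative covariance is enough for a single slope to decide noise sensitivity. The sign condition is essential: Sec. V gives an exchangeable example with $K_{ij}>-1/N$ in which $s_L\delta_L\to0$ but $\mathcal S_L(c)$ has a positive limit.

At fixed $c$, our bound decays as $\exp[-\mathrm{const}\,\ln(1/p_1)/\ln\ln(1/p_1)]$. For independent disorder a power of $p_1$ is available [3], and we do not know whether the double logarithm can be removed in general. We also do not determine on which side of the criterion the critical RFIM lies.

# Supplemental Material

*Section I.—* We reduce the theorem to a low-degree proposition and derive the response formulas.

*Section II.—* We show that a small first chaos makes the Hessian small in a weighted trace norm.

*Section III.—* We prove a dimension-free tensor inequality.

*Section IV.—* We combine these two estimates to prove the proposition.

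*Section V.—* We give the negatively correlated counterexample.

*Section VI.—* We identify the earlier ideas behind the proof.

Throughout, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_2$ is the Euclidean norm of the entries of a matrix or tensor. For symmetric $A$, we write $|A|=(A^2)^{1/2}$.

## I. Noise correlation and macroscopic criterion

### A. Reduction to low degrees

Let $B=K^{1/2}$, let $X$ be standard Gaussian, and put $f(x)=F(Bx)$. For $r\in[-1,1]$, the operator
$$P_rf(x)=\mathbb Ef(rx+\sqrt{1-r^2}\,X)$$
multiplies the $m$th chaos by $r^m$.

Call a bounded Borel function *admissible* if it is nondecreasing along every direction $w$ with $Bw\ge0$ entrywise. The function $f$ is admissible. For $0<r<1$, $P_r$ maps admissible functions to smooth admissible functions with bounded derivatives.

Every smooth admissible $g$ satisfies
$$\langle\nabla g(x),\nabla g(y)\rangle\ge0\qquad\text{for all }x,y.\tag{S1}$$
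Indeed, $B(Be_i)=Ke_i\ge0$, so $g$ is nondecreasing along each $Be_i$. This says that $B\nabla g(x)\ge0$. Hence $g$ is nondecreasing along $w=\nabla g(x)$, which is Eq. (S1). This is the only use of the hypothesis on $K$ in the proof of the theorem.

**Proposition.** *Let $f$ be admissible with positive variance, and let $D\ge2$. If $\sum_{m\le D}p_m\ge1/2$, then $p_1\ge D^{-324D}$.*

The proposition implies the theorem as follows. The lower bound in Eq. (2) is one term of Eq. (1). For the upper bound, the admissible function $P_{\sqrt c}f$ has normalized weights $c^mp_m/\mathcal S(c)$. If $\mathcal S(c)>2c^{D+1}$, its degrees above $D$ carry less than half of its variance. The proposition then gives $cp_1/\mathcal S(c)\ge D^{-324D}$, as required.

### B. Quantitative consequences

Equation (2) forces $p_1>0$, since $\mathcal S(c)>0$. If $p_1=1$, Eq. (5) is trivial. Otherwise choose $c=p_1^{1/D}$, so that $c^mp_m\le\mathcal S(c)\le D^{CD}cp_1$. This is Eq. (5).

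Let $\ell=\ln(1/p_1)$ exceed a sufficiently large universal constant, and choose $D=\lfloor\ell/(2C\ln\ell)\rfloor$. Then $D^{CD}\le e^{\ell/2}$, so
$$\mathcal S(c)\le\max\left\{e^{-\ell/2},\,2c^{\,\ell/(2C\ln\ell)}\right\}.\tag{S2}$$
If the degrees up to $D'$ carry a fixed fraction $\varepsilon$ of the variance, then $\mathcal S(1/2)\ge\varepsilon2^{-D'}$. Hence $D'=\Omega(\ell/\ln\ell)$.

### C. Response identities

We have $p_1\operatorname{Var}F=|\mathbb E[Xf(X)]|^2$. If $K$ is invertible, then $F(Z+h)=f(X+B^{-1}h)$. Differentiating the Gaussian density gives $\chi=B^{-1}\mathbb E[Xf(X)]$, which proves Eq. (6).

In the transitive case, invertibility is unnecessary. The row sums of $K$ are equal, so $K\mathbf 1=N\delta_L^2\mathbf 1$. Here $\delta_L>0$, because $K$ is nonzero and has nonnegative entries. With $e=\mathbf 1/\sqrt N$, it follows that $Be=\delta_L\mathbf 1$, and therefore $F(Z+t\mathbf 1)=f(X+te/\delta_L)$. Differentiating the expectation at $t=0$ gives
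$$Rs_L\delta_L=\langle e,\mathbb E[Xf(X)]\rangle .$$
The symmetry group commutes with $B$, so $\mathbb E[Xf(X)]$ is invariant and hence parallel to $e$. Thus
$$p_1\operatorname{Var}F=R^2s_L^2\delta_L^2 .\tag{S3}$$
For a balanced indicator this is Eq. (3).

## II. Hessian bounds from positive correlations

Let $f$ be admissible and normalized so that $\operatorname{Var}f=1$. Define
$$g=P_{1/\sqrt2}f,\qquad A=\nabla^2P_{1/\sqrt2}\,g=\nabla^2P_{1/2}f .$$
The Hermite expansion gives
$$|\mathbb E\nabla g|^2=\frac{p_1}2,\qquad \mathbb E|\nabla g|^2=\sum_m\frac{m\,p_m}{2^m}\le\frac12,\qquad \mathbb E\|A\|_2^2=\sum_m\frac{m(m-1)p_m}{4^m}\le\frac18 .\tag{S4}$$

### A. Rotated couplings

**Lemma 1.** $\big\|\mathbb E|A(X)|\big\|_2\le p_1^{1/4}$.

*Proof.* For fixed $x$, put $V_x(\xi)=\nabla g((x+\xi)/\sqrt2)$, where $\xi$ is standard Gaussian. Its chaos expansion begins
$$V_x(\xi)=\mathbb EV_x+\sqrt2\,A(x)\xi+(\text{degrees at least }2).$$
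Fix $x,y$, an orthogonal matrix $O$, and $\tau\in(0,1]$. Let $\xi'=\tau O\xi+\sqrt{1-\tau^2}\,\zeta$, with $\zeta$ an independent standard Gaussian vector. Orthogonal maps preserve each chaos, so Eq. (S1) gives
$$0\le\mathbb E\langle V_x(\xi),V_y(\xi')\rangle\le\langle\mathbb EV_x,\mathbb EV_y\rangle+2\tau\operatorname{tr}[A(x)A(y)O]+\tau^2\|V_x\|_{L^2}\|V_y\|_{L^2}.$$
By singular value decomposition, we can choose $O$ so that the trace equals $-\|A(x)A(y)\|_1$. The resulting inequality no longer involves $O$. Average it over independent standard Gaussian points $x=X$ and $y=X'$, and use Eq. (S4):
$$2\tau\,\mathbb E\|A(X)A(X')\|_1\le(p_1+\tau^2)/2 .$$
Taking $\tau=\sqrt{p_1}$, or $\tau\to0$ if $p_1=0$, gives $\mathbb E\|A(X)A(X')\|_1\le\sqrt{p_1}/2$.

Finally, a symmetric matrix is the product of its absolute value and a commuting orthogonal matrix. Therefore
$$\operatorname{tr}\big(|A(X)|\,|A(X')|\big)\le\big\||A(X)|\,|A(X')|\big\|_1=\|A(X)A(X')\|_1 .$$
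By independence, the left side has expectation $\|\mathbb E|A|\|_2^2$. ∎

### B. A weighted trace norm

Let $\Lambda=\sum_j\lambda_j\Pi_j$ be the spectral decomposition of a positive definite matrix whose distinct eigenvalues $\lambda_j$ are integer powers of two. Put $d_j=\operatorname{rank}\Pi_j$, and define
$$\|M\|_\Lambda=\sum_j\lambda_j\|\Pi_jM\|_1 .$$
Since $\|\Pi_jM\|_1\le\sqrt{d_j}\,\|\Pi_jM\|_2$, Cauchy–Schwarz gives
$$\|M\|_\Lambda\le\|\Lambda\|_2\|M\|_2 .\tag{S5}$$

**Lemma 2.** *If $\|\Lambda\|_2\le3$, then $\mathbb E\|A(X)\|_\Lambda\le6p_1^{1/12}$.*

*Proof.* Put $M=|A|$, so that $\|\Pi_jA\|_1=\|\Pi_jM\|_1$. Fix $\beta>0$. For each $j$, write $M=M_j^>+M_j^\le$ by splitting its eigenvalues at $\beta\lambda_j$.

For any $\mu\ge0$, the weights with $\lambda_j<\mu/\beta$ sum to at most $2\mu/\beta$. Hence
$$\sum_j\lambda_j\|\Pi_jM_j^>\|_1\le\sum_j\lambda_j\operatorname{tr}M_j^>\le\frac2\beta\|A\|_2^2 .$$
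For the remaining part, $(M_j^\le)^2\preceq\beta\lambda_jM$, so
$$\sum_j\lambda_j\|\Pi_jM_j^\le\|_1\le\sum_j\lambda_j\sqrt{d_j}\sqrt{\beta\lambda_j\operatorname{tr}(\Pi_jM)}\le\|\Lambda\|_2\sqrt{\beta\operatorname{tr}(\Lambda M)} .$$
Take expectations and apply Jensen's inequality, Eq. (S4), and Lemma 1:
$$\mathbb E\|A\|_\Lambda\le\frac1{4\beta}+3\sqrt{3\beta}\;p_1^{1/8}.$$
Choose $\beta=p_1^{-1/12}$, or let $\beta\to\infty$ if $p_1=0$. ∎

## III. A dimension-free tensor inequality

### A. Legs and regularity

Fix $\Lambda$ as in Sec. II.B. The factors of a tensor $T\in(\mathbb R^N)^{\otimes k}$, not necessarily symmetric, are called *legs*. We use the following notation.

- $T_{(u)}$ and $T_{(uw)}$ are $T$ rearranged as a matrix. The displayed legs index the rows, and all other legs index the columns.
- $T^{u,j}$ is $T$ with $\Pi_j$ applied at leg $u$.
- $T[z]$ is the contraction of a designated leg $w$ with a standard Gaussian vector $z$. Thus $\mathbb E\|T[z]\|_2^2=\|T\|_2^2$.

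We call $T$ *regular at $u$* if $\|T^{u,j}_{(u)}\|_{\rm op}\le\lambda_j$ for every $j$. It is *regular at $(u,w)$* if, in addition, $\|T^{u,j}_{(uw)}\|_{\rm op}\le\lambda_j$ for every $j$. An orthogonal projection acting on legs other than $u$ preserves regularity at $u$, because it multiplies $T^{u,j}_{(u)}$ on the right by a contraction.

For $u\ne v$, contract all other legs with independent standard Gaussian vectors. Call the resulting matrix $M_{uv}(T)$, with rows indexed by $u$, and set
$$\|T\|_*=\sum_{u\ne v}\mathbb E\|M_{uv}(T)\|_\Lambda .$$
This norm has two properties.

**(i)** For $k\ge3$, $\mathbb E\|T[z]\|_*\le\|T\|_*$. The left side is the sum over the pairs that avoid $w$.

**(ii)** Applying to one leg an orthogonal projection $P$ that commutes with every $\Pi_j$ does not increase $\|T\|_*$. For a row or column leg, this follows from $\|P\Pi_jM\|_1,\|\Pi_jMP\|_1\le\|\Pi_jM\|_1$. For a contracted leg, it follows from $Pz=\mathbb E[z\mid Pz]$ and Jensen's inequality.

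### B. Two legs rarely lose regularity together

Fix $\kappa\ge1$. For $u\ne w$, let $\Gamma_{u,j}(z)$ project onto the left singular vectors of $(T[z])^{u,j}_{(u)}$ whose singular values exceed $\kappa\lambda_j$. The sum $\Gamma_u=\sum_j\Gamma_{u,j}$ is an orthogonal projection on leg $u$, and it commutes with every $\Pi_j$.

**Lemma 3.** *Let $u,v,w$ be distinct legs. If $T$ is regular at $u$ and at $v$, then*
$$\mathbb E\|\Gamma_u\Gamma_vT[z]\|_2^2\le\frac7\kappa\|T\|_2^2 .$$

*Proof. Step 1: splitting the tensor.* We write $T=T'+T''$, with $T'$ regular at $(u,w)$ and $T''$ regular at $(v,w)$.

Let $R_j=T^{u,j}_{(uw)}(T^{u,j}_{(uw)})^{\mathsf T}$, and let $Q_j$ be its spectral projection for eigenvalues above $\lambda_j^2$. The partial trace $\operatorname{tr}_wR_j$ is the row Gram matrix of $T^{u,j}_{(u)}$. Regularity at $u$ therefore gives
$$\operatorname{tr}_wQ_j\preceq\lambda_j^{-2}\operatorname{tr}_wR_j\preceq\Pi_j .$$
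Thus $Q=\sum_jQ_j$ is an orthogonal projection on legs $u,w$ with $\operatorname{tr}_wQ\preceq I$. Put $T'=(I-Q)T$ and $T''=QT$.

The row Gram matrix of $(T')^{u,j}_{(uw)}$ is $(I-Q_j)R_j$. It is bounded above both by $\lambda_j^2I$ and by $R_j$. Taking the partial trace of the second bound shows that $T'$ is regular at $(u,w)$.

The tensor $T''$ is regular at $v$, since $Q$ acts on other legs. To check the flattening $(vw)$, fix $j$. Let $\psi$ be a unit vector on legs $v,w$, and let $\eta$ be a unit vector on the remaining legs. Write $\psi=\sum_a\sigma_a\,e_a\otimes e'_a$, with orthonormal bases $(e_a)$, $(e'_a)$ and $\sum_a\sigma_a^2=1$. Let $T_a$ be the contraction of $T^{v,j}$ with $e_a$ at leg $v$. Regularity at $v$ gives $\|T_a\|_2\le\lambda_j$, so
$$\begin{aligned}|\langle\psi\otimes\eta,QT^{v,j}\rangle|&=\Big|\sum_a\sigma_a\langle Q(e'_a\otimes\eta),T_a\rangle\Big|\le\lambda_j\Big(\sum_a\|Q(e'_a\otimes\eta)\|_2^2\Big)^{1/2}\\&=\lambda_j\langle\eta,(\operatorname{tr}_wQ)\eta\rangle^{1/2}\le\lambda_j .\end{aligned}$$
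Hence $T''$ is regular at $(v,w)$.

*Step 2: a fourth moment.* Let $U$ be any tensor that is regular at $(u,w)$. We claim that
$$\mathbb E\|\Gamma_uU[z]\|_2^2\le\frac{\sqrt3}\kappa\|T\|_2\|U\|_2 ,\tag{S6}$$
where $\Gamma_u$ is still defined from $T$.

Fix $j$ and write $G=(U[z])^{u,j}_{(u)}=\sum_az_aG_a$. The matrix $\sum_aG_aG_a^{\mathsf T}$ is the row Gram matrix of $U^{u,j}_{(u)}$, and $\sum_aG_a^{\mathsf T}G_a$ is the column Gram matrix of $U^{u,j}_{(uw)}$. Each has operator norm at most $\lambda_j^2$ and trace $\|U^{u,j}\|_2^2$. Wick's formula gives
$$\mathbb E\|GG^{\mathsf T}\|_2^2=\Big\|\sum_aG_aG_a^{\mathsf T}\Big\|_2^2+\Big\|\sum_aG_a^{\mathsf T}G_a\Big\|_2^2+\sum_{a,b}\operatorname{tr}\big[(G_aG_b^{\mathsf T})^2\big].$$
The last sum is at most $\sum_{a,b}\|G_aG_b^{\mathsf T}\|_2^2$, which equals the middle term. Thus
$$\mathbb E\|GG^{\mathsf T}\|_2^2\le3\lambda_j^2\|U^{u,j}\|_2^2 .$$
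Counting singular values gives $\mathbb E\operatorname{tr}\Gamma_{u,j}\le(\kappa\lambda_j)^{-2}\|T^{u,j}\|_2^2$. By Cauchy–Schwarz,
$$\mathbb E\operatorname{tr}(\Gamma_{u,j}GG^{\mathsf T})\le\frac{\sqrt3}\kappa\|T^{u,j}\|_2\|U^{u,j}\|_2 .$$
Summing over $j$ and applying Cauchy–Schwarz again proves Eq. (S6). The same estimate holds with $v$ in place of $u$.

*Step 3: conclusion.* The projections $\Gamma_u$ and $\Gamma_v$ commute, so
$$\|\Gamma_u\Gamma_vT[z]\|_2^2\le2\|\Gamma_uT'[z]\|_2^2+2\|\Gamma_vT''[z]\|_2^2 .$$
Apply Eq. (S6) to both terms, using $\|T'\|_2,\|T''\|_2\le\|T\|_2$ and $4\sqrt3<7$. ∎

### C. Contracting down to a matrix

**Lemma 4.** *Let $T$ have $k\ge2$ legs and be regular at all but at most one of them. Then $\|T\|_2^2\le C_k\|T\|_*$, where $C_2=1$ and $C_{k+1}=14k^3C_k$.*

*Proof.* For $k=2$, take a regular leg as the row leg. Then
$$\|T\|_2^2=\sum_j\|\Pi_jT\|_2^2\le\sum_j\lambda_j\|\Pi_jT\|_1\le\|T\|_* .$$

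Suppose that the claim holds for $k$, and let $T$ have $k+1$ legs. Choose $w$ so that all other legs are regular, and take $\kappa=7k^2$. For each of the $k$ remaining legs $u$, define
$$U_u(z)=\prod_{v\ne u,w}(I-\Gamma_v)\,T[z].$$
The commuting projections $\Gamma_v$ satisfy
$$I\preceq\sum_u\prod_{v\ne u,w}(I-\Gamma_v)+\sum_{u<v}\Gamma_u\Gamma_v ,$$
as one checks on their joint eigenspaces. By Lemma 3, the second sum contributes at most $\binom k2(7/\kappa)\|T\|_2^2\le\|T\|_2^2/2$ to $\mathbb E\|T[z]\|_2^2$. Hence
$$\sum_u\mathbb E\|U_u(z)\|_2^2\ge\tfrac12\|T\|_2^2 .$$

For every $z$, the tensor $U_u(z)/\kappa$ is regular at each leg $v\ne u$. Indeed, $I-\Gamma_v$ removes the large singular values at $v$, and the other projections preserve that bound. The induction hypothesis and property (ii) give
$$\|U_u(z)\|_2^2\le\kappa C_k\|U_u(z)\|_*\le\kappa C_k\|T[z]\|_* .$$
Sum over $u$, take expectations, and use property (i). The result is $\|T\|_2^2\le2k\kappa C_k\|T\|_*=14k^3C_k\|T\|_*$. ∎

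## IV. Proof of the low-degree proposition

Keep the notation of Sec. II, and fix $m\ge2$ with $p_m>0$. The $m$th chaos $f_m$ of $f$ is a polynomial with leading part $t(x,\dots,x)$, where $t$ is a symmetric tensor and $m!\|t\|_2^2=p_m$. Put $T=t/\|t\|_2$.

### A. Choice of weights

Let $\rho=T_{(1)}T_{(1)}^{\mathsf T}$, which has trace one. Define $\Lambda$ by rounding each eigenvalue of $(\rho+I/N)^{1/2}$ up to an integer power of two. Then $\|\Lambda\|_2^2\le8$, so Lemma 2 applies. Also $\rho\preceq\Lambda^2$, so by symmetry $T$ is regular at every leg.

Put $k=m-2$, and let $z_1,\dots,z_k$ be independent standard Gaussian vectors. Lemma 4 and symmetry give
$$1\le m^2C_m\,\mathbb E\|T(\cdot,\cdot,z_1,\dots,z_k)\|_\Lambda,\qquad m^2C_m\le(14m^3)^m .\tag{S7}$$

### B. Extraction of one Hermite degree

For a matrix-valued function $M$, write $\mathcal N(M)=\mathbb E\|M(X)\|_\Lambda$. By Jensen's inequality, $P_r$ contracts this norm for all $r\in[-1,1]$.

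The chaos components of $A$ are $A_i=2^{-(i+2)}\nabla^2f_{i+2}$. For an integer $J\ge m$, let
$$q(r)=\sum_{i\le J}r^iA_i .$$
Since $n(n-1)\le2^n$, the expansion in Eq. (S4) gives $\mathbb E\|P_rA-q(r)\|_2^2\le2^{-J}$. Lemma 2 and Eq. (S5) then yield
$$\sup_{|r|\le1}\mathcal N(q(r))\le\epsilon_J:=6p_1^{1/12}+3\cdot2^{-J/2}.$$

Markov's polynomial inequality states that $\sup_{[-1,1]}|q'|\le J^2\sup_{[-1,1]}|q|$ for scalar polynomials of degree at most $J$. It extends to normed spaces by applying linear functionals. Using it $k$ times and evaluating at $r=0$ gives
$$k!\,\mathcal N(A_k)\le J^{2k}\epsilon_J .\tag{S8}$$

For $k\ge1$, take independent uniform signs $\sigma_1,\dots,\sigma_k$. The vector $k^{-1/2}\sum_i\sigma_iz_i$ is standard Gaussian. Averaging against the product of the signs removes every term except the multilinear one:
$$\mathbb E_\sigma\Big[\sigma_1\cdots\sigma_k\,A_k\Big(k^{-1/2}\sum_i\sigma_iz_i\Big)\Big]=2^{-m}m!\,k^{-k/2}\,t(\cdot,\cdot,z_1,\dots,z_k).$$
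Now use Jensen's inequality, $k^{k/2}\le k!$, and $m!\|t\|_2\ge\sqrt{p_m}$:
$$\sqrt{p_m}\;\mathbb E\|T(\cdot,\cdot,z_1,\dots,z_k)\|_\Lambda\le2^mk!\,\mathcal N(A_k).\tag{S9}$$
This also holds for $k=0$, because $A_0=t/2$.

Combining Eqs. (S7)–(S9), we obtain
$$\boxed{\;\sqrt{p_m}\le(28m^3J^2)^m\left(6p_1^{1/12}+3\cdot2^{-J/2}\right),\qquad J\ge m\ge2.\;}\tag{S10}$$

### C. Choice of constants

Suppose that $\sum_{m\le D}p_m\ge1/2$. Then $p_m\ge1/(2D)$ for some $m\le D$. If $m=1$, the proposition follows at once.

Otherwise take $J=64D^2$. Since $D\ge2$, we have $28D^3J^2\le2^{17}D^7\le D^{24}$ and $\sqrt{2D}\le D$. Equation (S10) gives
$$1\le D^{24D+1}\left(6p_1^{1/12}+3\cdot2^{-32D^2}\right).$$
Using $D\le2^D$, the second term contributes at most $3\cdot2^{-8D^2+D}<1/2$. Therefore
$$p_1^{1/12}\ge\frac1{12D^{24D+1}}\ge D^{-27D}.$$
This proves the proposition, and with it the theorem. ∎

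## V. Negative-correlation control

Let $\xi_0,\dots,\xi_N$ be independent standard Gaussians, let $\bar\xi=N^{-1}\sum_{i\ge1}\xi_i$, and set
$$Z_i=\xi_i-\bar\xi+\xi_0/N .$$
The covariance is invertible and permutation invariant. Its off-diagonal entries are $-1/N+1/N^2$, and $\delta_L=1/N>0$, so the derivation of Eq. (3) remains valid.

Consider the event $N^{-1}\sum_ie^{Z_i+H}\ge1$. It is increasing and permutation invariant, and it satisfies the shift identity with $R=1$. Its switching field is
$$H_s=\bar\xi-\frac{\xi_0}N-\ln\Big(\frac1N\sum_{i\ge1}e^{\xi_i}\Big).$$
Expanding the logarithm gives
$$\sqrt N\,(H_s+\tfrac12)=-\frac1{\sqrt N}\sum_{i\ge1}\phi(\xi_i)+o_{\mathbb P}(1),\qquad \phi(x)=e^{x-1/2}-1-x .$$
For standard Gaussians $\xi,\xi'$ with correlation $c$, one has $\mathbb E[\phi(\xi)\phi(\xi')]=e^c-1-c$. The bivariate central limit theorem and the Gaussian quadrant formula show that, at the balanced threshold,
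$$\mathcal S_L(c)\to\frac2\pi\arcsin\frac{e^c-1-c}{e-2}>0 .$$
The event is therefore not noise sensitive. On the other hand, $p_1\le\mathcal S_L(c)/c$, and the limit above is $O(c^2)$. Letting $c\to0$ after $N\to\infty$ gives $p_1\to0$, so $s_L\delta_L\to0$. Equation (4) fails for this disorder.

## VI. Relation to earlier methods

The macroscopic formulation is due to Li and Wang [5]. When $K$ has a nonnegative factorization, Eq. (4) also follows from Ref. [3]. For independent variables, degree-by-degree bounds stronger than Eq. (5) go back to Ref. [2]. The new statement is that nonnegative covariance alone suffices, uniformly in the dimension.

Several ingredients adapt known ideas, although all four lemmas are proved above.

- Optimizing a Gaussian coupling to obtain a trace norm is classical [13]. Combining positivity along the noise semigroup with power-series estimates appears in Ref. [14].
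- The flattening estimate in Step 1 of Lemma 3 is a special case of the operator form of weak monotonicity of Lin, Kim, and Hsieh [15].
- The row and column fourth-moment estimate in Step 2 comes from noncommutative Khintchine theory [16].
- The order of contractions in Lemma 4 was suggested by pendant pairs of symmetric submodular functions [17] and by entanglement of assistance [18].
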